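\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\npm}{pm}
\DeclareMathOperator{\err}{err}

\title{Differentially Private Perfect Matchings:\\ Optimal Error on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider releasing a minimum-weight perfect matching with differential privacy (DP) when the graph is public and its edge weights are private, under the $\ell_1$ neighbor relation. We prove that on \emph{every} graph $G$, the optimal additive error of an $\eps$-DP algorithm is $\Theta(\log \npm(G)/\eps)$, where $\npm(G)$ is the number of perfect matchings. Hence the exponential mechanism is universally optimal, with no logarithmic loss. This settles, for perfect matchings and this neighbor relation, a problem raised by Hlad\'ik and T\v{e}tek~\cite{HT25}. Earlier lower bounds applied to specially chosen graphs. Our proof uses the theorem that bridgeless cubic graphs have exponentially many perfect matchings.

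We also give bounds that are tight on every graph under $(\eps,\delta)$-DP with polynomially small $\delta$, for bipartite perfect matchings, maximum-weight matchings, and shortest paths in acyclic digraphs.
\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06,DKMMN06} limits how much the output of an algorithm can depend on any one person's data. In many optimization problems on networks, the network is known to everybody and only the costs are sensitive. Examples are travel times inferred from commuters and compatibility scores inferred from medical records. Sealfon~\cite{Sea16} introduced a model for such problems, in which the graph is fixed and two weight vectors $w,w'$ are neighbors if $\|w-w'\|_1\le1$.

In the \emph{minimum-weight perfect matching (MWPM)} problem, the input is a public graph $G=(V,E)$ with $n$ vertices and $m$ edges, together with private weights $w\in\R_{\ge0}^E$. The output is a perfect matching, and its \emph{error} is the amount by which its weight exceeds the minimum. Sealfon showed that adding Laplace noise to the weights gives error $O(n\log n/\eps)$, and that error $\Omega(n/\eps)$ is unavoidable on a disjoint union of $4$-cycles. Imola, Pagh and Retschmeier~\cite{IPR26} recently showed that the worst case over graphs with $m>2n$ edges is $\Theta(n\log(m/n)/\eps)$.

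Since the graph is public, a worst-case graph says little about the one at hand. Hlad\'ik and T\v{e}tek~\cite{HT25} call an algorithm \emph{universally optimal} if, on every graph, its worst-case error over the weights is within an absolute constant factor of the best possible on that graph. They obtained this guarantee for minimum spanning trees up to a factor $O(\log n)$. As future work they proposed minimum-weight perfect matching, maximum-weight matching, shortest-path trees, and the extension to approximate DP. For the first of these, the question is the following.
\begin{quote}
\sl What is the least error with which a perfect matching of a given graph can be privately released, and does one algorithm attain it on all graphs?
\end{quote}
Their answer for spanning trees does not carry over. There, the error is governed by the Hamming diameter of the set of solutions, and Laplace noise is nearly optimal. An even cycle has two perfect matchings, which share no edge. Laplace noise incurs error $\Theta(\sqrt n/\eps)$ on it, although $O(1/\eps)$ is achievable.

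\subsection{Our Results}

Let $\npm(G)$ be the number of perfect matchings of $G$. Let $\err_{\eps,\delta}(G)$ be the infimum, over $(\eps,\delta)$-DP algorithms for MWPM on $G$, of the supremum over $w$ of the expected error. All asymptotic notation hides absolute constants only. Our main result answers both parts of the question.

\begin{theorem}\label{thm:main}
For every graph $G$ with a perfect matching, every $\eps\in(0,1]$ and every $0\le\delta\le\eps/\sqrt{\npm(G)}$,
\[
\err_{\eps,\delta}(G)=\Theta\left(\frac{\log\npm(G)}{\eps}\right).
\]
The upper bound is attained by the exponential mechanism, which is $\eps$-DP.
\end{theorem}

The upper bound is standard, so the content of the theorem is the lower bound. It says that no structure in the graph helps, except by reducing the number of solutions.

When $\npm(G)$ is large, Theorem~\ref{thm:main} requires $\delta$ to be very small. A second argument handles polynomially small $\delta$ for three problems.

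\begin{theorem}\label{thm:apx}
Let $0<\eps\le2^{-10}$ and $0\le\delta\le\eps/m$. For each problem below and every graph with $N\ge1$ feasible solutions, the optimal error under $(\eps,\delta)$-DP is $\Theta(\log N/\eps)$:
\begin{enumerate}
\item[(a)] MWPM in a bipartite graph;
\item[(b)] maximum-weight matching in an arbitrary graph, with real weights;
\item[(c)] shortest $s$--$t$ path in an acyclic digraph, with nonnegative weights.
\end{enumerate}
In case (b), adding Laplace noise to the weights attains this error in polynomial time.
\end{theorem}

At the price of a logarithmic factor, the same argument applies to any problem of this type, and to $\delta$ as large as $\eps/2$.

\begin{theorem}\label{thm:general}
Let $0<\eps\le1/64$, $0\le\delta\le\eps/2$, and $\emptyset\ne\cF\subseteq2^E$ with $|E|=m\ge1$. Every $(\eps,\delta)$-DP algorithm that minimizes a real weight vector over $\cF$ has error $\Omega\big(\log|\cF|/(\eps\log(m+1))\big)$. The same holds for MWPM with nonnegative weights, where $|\cF|=\npm(G)$.
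\end{theorem}

\subsection{Technical Overview}

\paragraph{Weights from Surprisal.}
Let $L=\ln\npm(G)$. Draw a uniformly random perfect matching $S$ and reveal it one vertex at a time. Each step has a \emph{surprisal}, the logarithm of the inverse conditional probability of the revealed edge. The surprisals add up to exactly $L$. We discount each edge of $S$ in proportion to its surprisal. This gives $e^L$ inputs within distance about $L/(4\eps)$ of a common point. An accurate output $T$ must contain edges of $S$ that carry most of the surprisal. A packing argument finishes the proof, provided that no single $T$ does this for much more than $e^{L/2}$ choices of $S$.

\paragraph{Bounding Wrong Guesses.}
Think of $T$ as making a guess at each step. The danger is that $T$ guesses many unlikely edges. It is rewarded well when such a guess is right, and it loses almost nothing when the guess is wrong, because the likely outcome has little surprisal. We rule this out by choosing the order of the vertices.

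We find a reference matching $M$ and a set of $O(L)$ vertices that meets every $M$-alternating cycle, and we reveal these vertices first. The other vertices are ordered using Kotzig's theorem on graphs with a unique perfect matching. At each of them, the earlier steps already determine whether $S$ agrees with $M$. A guess that is possible but wrong can then only occur at a vertex where $M$, $S$ and $T$ all differ. Such vertices form a bridgeless cubic graph, so by the theorem of Esperet, Kardo\v{s}, King, Kr\'al' and Norine~\cite{EKKKN11} there are only $O(L)$ of them. This is enough to encode $S$ cheaply given $T$.

\paragraph{Larger $\delta$.}
Packing changes many weights at once, which amplifies $\delta$. For Theorems~\ref{thm:apx} and~\ref{thm:general} we instead put independent Laplace weights on a set $B$ of edges and use privacy one edge at a time. The optimum gains an amount proportional to the entropy of $S\cap B$, while a small fixed surcharge on $B$ cancels the gain of any private algorithm. It remains to choose $B$ so that $S\cap B$ is informative but small.

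\subsection{Related Work}

The closest works are~\cite{HT25} and~\cite{IPR26}. Hlad\'ik and T\v{e}tek show that the optimal $\eps$-DP error for spanning trees is between $\Omega(D/\eps)$ and $O(D\log n/\eps)$, where $D$ is the Hamming diameter of the set of spanning trees. They also treat the $\ell_\infty$ neighbor relation, which we do not. Their lower bound is a packing argument in the style of Hardt and Talwar~\cite{HT10}, with one input per solution. We keep that outline and replace their Hamming weights by surprisals.

Imola, Pagh and Retschmeier use reconstruction attacks, as Sealfon did, and their bounds hold under approximate DP. For spanning trees they cover all graphs with logarithmic edge connectivity. For MWPM their lower bound is on a worst-case graph, and the matching upper bound is credited there to Aamand. Our edge-by-edge argument in Section~\ref{sec:apx} is in the spirit of these attacks and of tracing arguments~\cite{DSSUV15}.

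A set of edges that lies in only one perfect matching is known as a \emph{forcing set}~\cite{HKZ91}. The halving argument by which we find a small one is folklore.

\section{Background}

For a nonempty family $\cF\subseteq2^E$ and $w\in\R^E$, write $w(S)=\sum_{e\in S}w_e$. The error of $T\in\cF$ is $w(T)-\min_{S\in\cF}w(S)$. Maximization problems are covered by negating $w$. Entropy $H(\cdot)$ is measured in nats.

\begin{definition}[Differential Privacy]
An algorithm $\cA$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cA(w)\in\cO]\le e^\eps\Pr[\cA(w')\in\cO]+\delta$ for all sets $\cO$ of outputs and all inputs with $\|w-w'\|_1\le1$. It is \emph{$\eps$-DP} if this holds with $\delta=0$.
\end{definition}

Applying the definition along a line segment gives the following standard fact.

\begin{lemma}[Group Privacy]\label{lem:group}
If $\cA$ is $(\eps,\delta)$-DP and $r=\lceil\|w-w'\|_1\rceil$, then
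\[
\Pr[\cA(w)\in\cO]\le e^{r\eps}\Pr[\cA(w')\in\cO]+\delta_r,\qquad\text{where }\ \delta_r:=\delta\sum_{j=0}^{r-1}e^{j\eps}\le\frac{\delta}{\eps}\left(e^{r\eps}-1\right).
\]
\end{lemma}

\subsection{Perfect Matchings}

For a perfect matching $S$ and a vertex $v$, let $S(v)$ denote the edge of $S$ at $v$. Theorem~\ref{thm:main} relies on two results.

\begin{theorem}[\cite{Kot59}]\label{thm:kotzig}
If a nonempty graph has exactly one perfect matching, then some edge of this matching is a bridge.
\end{theorem}

\begin{theorem}[\cite{EKKKN11}]\label{thm:lp}
Every bridgeless cubic graph on $k$ vertices, with parallel edges allowed but no loops, has at least $2^{k/3656}$ perfect matchings.
\end{theorem}

For Theorem~\ref{thm:apx}(a) we use the Bethe entropy. For a probability vector $p$, let
\[
\Phi(p)=\sum_j\big(-p_j\ln p_j+(1-p_j)\ln(1-p_j)\big).
\]
The inequality below is due to Gurvits, building on Schrijver, and the concavity is due to Vontobel.

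\begin{theorem}[\cite{Sch98,Gur11,Von13}]\label{thm:bethe}
The function $\Phi$ is concave on the probability simplex. Let $G$ be bipartite, and let $x\in\R_{\ge0}^E$ be such that its restriction $x_v$ to the edges at $v$ is a probability vector for every $v$. Then $\sum_v\Phi(x_v)\le\ln\npm(G)$, where $v$ ranges over either side of the bipartition.
\end{theorem}

\subsection{Shattering}

A family $\cF$ \emph{shatters} $B\subseteq E$ if every subset of $B$ equals $S\cap B$ for some $S\in\cF$.

\begin{theorem}[\cite{Sau72,She72}]\label{thm:sauer}
If $\cF\subseteq2^E$ shatters no set of size greater than $d$, then $|\cF|\le(|E|+1)^d$.
\end{theorem}

\section{Algorithms}

The upper bounds come from two standard mechanisms.

\begin{lemma}[Exponential Mechanism~\cite{MT07}]\label{lem:em}
The algorithm that outputs $S\in\cF$ with probability proportional to $e^{-\eps w(S)/2}$ is $\eps$-DP and has expected error at most $2\ln|\cF|/\eps$.
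\end{lemma}

\begin{proof}
Between neighboring inputs, each $w(S)$ changes by at most $1$. The numerator and the normalizing constant therefore each change by a factor of at most $e^{\eps/2}$. Let $\rho(S)$ be the error of $S$, and let $Z=\sum_Se^{-\eps\rho(S)/2}\ge1$. The entropy of the output equals $(\eps/2)\,\E[\rho]+\ln Z$, and it is at most $\ln|\cF|$.
\end{proof}

Call $\cF$ \emph{down-closed} if it contains all subsets of its members. The matchings of a graph form such a family. Every member of a down-closed family has size at most $\log_2|\cF|$.

\begin{lemma}[Input Perturbation]\label{lem:input}
Let $\cF$ be down-closed, and let $Z\in\R^E$ have independent coordinates with density $e^{-|z|}/2$. The algorithm that outputs a minimizer of $w-Z/\eps$ over $\cF$ is $\eps$-DP and has expected error at most $3\ln|\cF|/\eps$.
\end{lemma}

\begin{proof}
The algorithm post-processes the Laplace mechanism~\cite{DMNS06,Sea16}, so it is private. If $T$ is its output and $S^*$ is optimal for $w$, the error is at most $(Z(T)-Z(S^*))/\eps$. We have $\E[Z(S^*)]=0$ and $\E[e^{Z_e/2}]=4/3$. By Jensen's inequality,
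\[
\E\max_{S\in\cF}Z(S)\le2\ln\sum_{S\in\cF}(4/3)^{|S|}\le2\big(1+\log_2(4/3)\big)\ln|\cF|\le3\ln|\cF|.\qedhere
\]
\end{proof}

\section{Lower Bound for Every Graph}\label{sec:lb}

This section proves Theorem~\ref{thm:main}. Fix a graph $G$, and put $N=\npm(G)$ and $L=\ln N$. The theorem is trivial if $N=1$, so assume $N\ge2$.

\subsection{Ordering the Vertices}

\begin{lemma}\label{lem:order}
There are a perfect matching $M$, an ordering $v_1,\dots,v_n$ of $V$, and an integer $h\le2\log_2N$ with the following property. If $i>h$ and two perfect matchings $S,S'$ satisfy $S(v_j)=S'(v_j)$ for all $j<i$, then
\[
S(v_i)=M(v_i)\iff S'(v_i)=M(v_i).
\]
\end{lemma}

\begin{proof}
We first build a forcing set. Suppose that the current graph, initially $G$, has at least two perfect matchings. Two of them use different edges at some vertex. No perfect matching contains both edges, so one of the two lies in at most half of the perfect matchings, and in at least one. Select that edge and delete its endpoints. After at most $\log_2N$ selections, the remaining graph $G_0$ has exactly one perfect matching. Let $M$ consist of this matching and the selected edges. List the deleted vertices first, as $v_1,\dots,v_h$.

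We list the other vertices two at a time. The set $W$ of unlisted vertices will always be a union of edges of $M$. Then $M$ restricts to a perfect matching of $G[W]$. This is the only one, since any other would extend to a second perfect matching of $G_0$. By Theorem~\ref{thm:kotzig}, some edge $uv\in M$ is a bridge of $G[W]$. List $u$ and then $v$.

To check the property at $u$ and $v$, let $U$ be the component of $u$ in $G[W]$ with the edge $uv$ removed. The matching $M$ pairs up the vertices of $U\setminus\{u\}$, so $|U|$ is odd. Every perfect matching $S$ of $G$ thus has an odd number of edges leaving $U$. Apart from $uv$, every edge of $G$ that leaves $U$ ends at a vertex listed before $u$. The edges of $S$ at those vertices therefore determine, by parity, whether $uv\in S$.
\end{proof}

\subsection{Three Perfect Matchings}

\begin{lemma}\label{lem:three}
For any perfect matchings $M_1,M_2,M_3$ of $G$, there are at most $3656\log_2N$ vertices $v$ at which $M_1(v),M_2(v),M_3(v)$ are pairwise distinct.
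\end{lemma}

\begin{proof}
Let $J$ be the subgraph with edge set $M_1\cup M_2\cup M_3$. We must bound the number $k$ of its vertices of degree $3$. At such a vertex, each edge lies in exactly one of the three matchings. At a vertex of degree $2$, one edge lies in exactly one matching and the other edge lies in the remaining two. A vertex of degree $1$ belongs to a component that is a single edge.

Leave a vertex of degree $3$ along its $M_i$-edge, and continue through vertices of degree $2$ until a vertex of degree $3$ is reached. The edges traversed alternate between lying only in $M_i$ and lying in both other matchings. The last edge lies in only one matching, hence in $M_i$. So the path has odd length. Its ends are distinct, because a vertex has only one $M_i$-edge. Replace each such path by a single edge of color $i$, and discard the components of $J$ with no vertex of degree $3$.

The result is a loopless cubic multigraph $J'$ on $k$ vertices with a proper $3$-edge-coloring. Every edge of $J'$ lies on a two-colored cycle, so $J'$ is bridgeless.

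Each perfect matching $P$ of $J'$ yields a perfect matching of $G$. On the path replacing an edge of $P$, take the first, third, \dots\ edges. On the path replacing any other edge, take the second, fourth, \dots\ edges. On the discarded components, use $M_1$. This map is injective, so Theorem~\ref{thm:lp} gives $N\ge2^{k/3656}$.
\end{proof}

\subsection{Counting the Matchings Close to a Given One}

Fix $M$, $h$ and the ordering from Lemma~\ref{lem:order}. For a perfect matching $S$ and an edge $e$ at $v_i$, let
\[
p_i^S(e)=\Pr_{S'}\big[S'(v_i)=e\ \big|\ S'(v_j)=S(v_j)\text{ for all }j<i\big],
\]
where $S'$ is a uniformly random perfect matching. Define the surprisal $s_i(S)=-\ln p_i^S(S(v_i))\ge0$. The chain rule gives
\begin{equation}\label{eq:chain}
\sum_{i=1}^ns_i(S)=L\qquad\text{for every }S.
\end{equation}
The surprisal of $S$ that a perfect matching $T$ fails to collect is
\[
D(S,T)=\sum_{i\,:\,T(v_i)\ne S(v_i)}s_i(S).
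\]
Call $i$ a \emph{wrong guess} of $T$ on $S$ if $T(v_i)\ne S(v_i)$ and $p_i^S(T(v_i))>0$.

\begin{corollary}\label{cor:wrong}
For all perfect matchings $S,T$, the number of wrong guesses of $T$ on $S$ is at most $CL$, where $C=5300$.
\end{corollary}

\begin{proof}
Let $i>h$. By Lemma~\ref{lem:order}, $p_i^S(M(v_i))$ is $0$ or $1$. If $i$ is a wrong guess, then $p_i^S$ gives positive probability to the two distinct edges $S(v_i)$ and $T(v_i)$. Hence $p_i^S(M(v_i))=0$, and $M(v_i),S(v_i),T(v_i)$ are pairwise distinct. By Lemma~\ref{lem:three}, there are at most $h+3656\log_2N\le3658\log_2N\le CL$ wrong guesses.
\end{proof}

\begin{lemma}\label{lem:count}
There is an absolute constant $K$ such that, for every perfect matching $T$ and every $R\ge0$,
\[
\big|\{S:D(S,T)\le R\}\big|\le\exp(L/2+KR).
\]
\end{lemma}

\begin{proof}
Let $\gamma=1/(8C)$ and $K=1+2\gamma^{-4}$. We shift each distribution $p_i^S$ toward the guess of $T$. Write $t=T(v_i)$ and $p=p_i^S(t)$, and define weights $q_i^S$ on the edges at $v_i$ as follows, where $e\ne t$.
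\begin{itemize}
\item If $p=0$, let $q_i^S=p_i^S$.
\item If $0<p\le\gamma^4$, let $q_i^S(t)=\gamma$ and $q_i^S(e)=(1-\gamma)\,p_i^S(e)$.
\item If $p>\gamma^4$, let $q_i^S(t)=1-(1-p)/4$ and $q_i^S(e)=p_i^S(e)/4$.
\end{itemize}
In each case $q_i^S$ has total mass at most $1$, and it depends on $S$ only through $S(v_1),\dots,S(v_{i-1})$. With $c_i(S)=-\ln q_i^S(S(v_i))$, it follows that
\begin{equation}\label{eq:kraft}
\sum_S\exp\Big(-\sum_{i=1}^nc_i(S)\Big)\le1.
\end{equation}
We now compare $c_i=c_i(S)$ with $s_i=s_i(S)$.

Suppose first that $S(v_i)=t$, so that $p>0$ and $s_i=\ln(1/p)$. If $p\le\gamma^4$, then $q_i^S(t)=\gamma\ge p^{1/4}$. If $p>\gamma^4$, then $q_i^S(t)=1-(1-p)/4\ge p^{1/4}$ by concavity. In both cases $c_i\le s_i/4$.

Suppose next that $S(v_i)\ne t$. There are three cases.
\begin{itemize}
\item If $p=0$, then $c_i=s_i$.
\item If $0<p\le\gamma^4$, then $c_i=s_i-\ln(1-\gamma)\le s_i+2\gamma$, and $i$ is a wrong guess.
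\item If $p>\gamma^4$, then $s_i\ge-\ln(1-p)\ge\gamma^4$, so $c_i=s_i+\ln4\le Ks_i$.
\end{itemize}
Summing over $i$, and using \eqref{eq:chain} and Corollary~\ref{cor:wrong}, we obtain
\[
\sum_{i=1}^nc_i(S)\le\frac L4+K\,D(S,T)+2\gamma CL=\frac L2+K\,D(S,T).
\]
Each $S$ with $D(S,T)\le R$ thus contributes at least $\exp(-L/2-KR)$ to the sum in \eqref{eq:kraft}.
\end{proof}

\subsection{Lower Bound via Packing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:em}. For the lower bound, let $\cA$ be an $(\eps,\delta)$-DP algorithm with expected error at most $\alpha$ on every $w\in\R_{\ge0}^E$.

Assume first that $L\ge24$. Let $\bar w$ give weight $L/(4\eps)$ to every edge. For each perfect matching $S$, define
\[
w^S_e=\bar w_e-\frac1{4\eps}\sum_{i\,:\,S(v_i)=e}s_i(S).
\]
By \eqref{eq:chain}, $w^S$ is nonnegative and $\|w^S-\bar w\|_1=L/(4\eps)$. All perfect matchings have the same size, so $w^S(T)-w^S(S)=D(S,T)/(4\eps)$ for every $T$. In particular $S$ is optimal for $w^S$.

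Put $R=8\alpha\eps$ and $\cO_S=\{T:D(S,T)\le R\}$. By Markov's inequality, $\Pr[\cA(w^S)\in\cO_S]\ge1/2$. We apply Lemma~\ref{lem:group} with $r=\lceil L/(4\eps)\rceil$. Since $r\eps\le L/4+1$ and $\delta/\eps\le e^{-L/2}$, we get
\[
\Pr[\cA(\bar w)\in\cO_S]\ge\tfrac12e^{-L/4-1}-e^{-L/2}.
\]
Sum this over the $e^L$ choices of $S$. By Lemma~\ref{lem:count}, each output lies in at most $e^{L/2+KR}$ of the sets $\cO_S$. Hence
\[
\tfrac12e^{3L/4-1}\le e^{L/2+KR}+e^{L/2}\le2e^{L/2+KR}.
\]
Therefore $KR\ge L/4-3\ge L/8$, which gives $\alpha\ge L/(64K\eps)$.

If $L<24$, it suffices to show that $\alpha=\Omega(1/\eps)$. Choose perfect matchings $S_0,S_1$ whose symmetric difference is a single cycle, and choose $e_j\in S_j\setminus S_{1-j}$ for $j\in\{0,1\}$. Let $r=\lceil1/(4\eps)\rceil$. Let $w^j$ give weight $r/2$ to $e_j$ and to every edge outside $S_0\cup S_1$, and weight $0$ to all other edges. Under $w^j$, the matching $S_{1-j}$ has weight $0$ and every other perfect matching has weight at least $r/2$. Thus
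\[
\Pr[\cA(w^0)=S_1]\ge1-2\alpha/r\qquad\text{and}\qquad\Pr[\cA(w^1)=S_1]\le2\alpha/r.
\]
Here $\|w^0-w^1\|_1=r$, and either $r=1$ or $r\eps\le1/2$. In both cases $r\eps\le1$ and $\delta_r\le1/\sqrt2$, because $\delta\le\eps/\sqrt2$. Lemma~\ref{lem:group} now gives $(1+e)\cdot2\alpha/r\ge1-1/\sqrt2$, so $\alpha\ge1/(110\eps)$.
\end{proof}

\section{Lower Bounds for Larger $\delta$}\label{sec:apx}

\subsection{Independent Random Weights}

Theorems~\ref{thm:apx} and~\ref{thm:general} both follow from one lemma.

\begin{lemma}\label{lem:indep}
Let $S$ be a random member of $\cF\subseteq2^E$, let $B\subseteq E$, and put $X=S\cap B$. Suppose that for some $\kappa\ge1$,
\[
\E|X|\le\kappa H(X),\qquad\delta|B|\le\eps\kappa H(X),\qquad\eps\le\frac1{64\kappa}.
\]
Then the worst-case expected error of any $(\eps,\delta)$-DP algorithm on real weights is at least $H(X)/(256\kappa\eps)$. The same holds for nonnegative weights, provided that some $b\in\R_{>0}^E$ gives all members of $\cF$ equal weight.
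\end{lemma}

\begin{proof}
Let $\sigma=1/(64\kappa)$ and $\lambda=8\sigma^2/\eps$. For $e\in B$, draw $Z_e$ independently with density $e^{-|z|}/2$, and put $z_e=\sigma Z_e/\eps$. Let $g_e=z_e-\lambda$ for $e\in B$, and $g_e=0$ otherwise. We run the algorithm on $w=-g$, so that its task is to maximize $g$.

\emph{The optimum.} We generate a copy of $X$ from the $Z_e$, one element of $B$ at a time. If $p$ is the conditional probability that $e\in X$ given the earlier decisions, include $e$ exactly when $Z_e$ lies in its upper tail of probability $p$. Given those decisions, the expectation of $Z_e\mathbf1[e\in X]$ is
\[
p_*\Big(1+\ln\frac1{2p_*}\Big),\qquad\text{where }p_*=\min\{p,1-p\}.
\]
This is at least half of $p_*(1+\ln(1/p_*))$, which in turn bounds the binary entropy of $p$ from above. The set we generate is the intersection of $B$ with a member of $\cF$. So the chain rule gives
\begin{equation}\label{eq:opt}
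\E\max_{S'\in\cF}g(S')\ge\frac{\sigma}{2\eps}H(X)-\lambda\,\E|X|.
\end{equation}

\emph{The algorithm.} Fix $e\in B$ and condition on all other weights. Let $\pi(z)$ be the probability that the output contains $e$ when $z_e=z$, and let $\pi_0=\pi(0)$. Since $\eps\le\sigma$, we have $\eps\lceil|z_e|\rceil\le\sigma(|Z_e|+1)$. Lemma~\ref{lem:group}, applied in both directions, gives
\[
|\pi(z_e)-\pi_0|\le\big(e^{\sigma(|Z_e|+1)}-1\big)\,(\pi_0+\delta/\eps).
\]
For $\sigma\le1/64$,
\[
\E\big[e^{\sigma(|Z_e|+1)}-1\big]=\frac{e^\sigma}{1-\sigma}-1\le\frac12,\qquad
\E\big[|Z_e|\big(e^{\sigma(|Z_e|+1)}-1\big)\big]=\frac{e^\sigma}{(1-\sigma)^2}-1\le4\sigma.
\]
As $\E[z_e]=0$, it follows that
\[
\E[z_e\,\pi(z_e)]\le\frac{4\sigma^2}{\eps}\Big(\pi_0+\frac\delta\eps\Big)\qquad\text{and}\qquad\E[\pi(z_e)]\ge\frac12\Big(\pi_0-\frac\delta\eps\Big).
\]
By the choice of $\lambda$, the terms in $\pi_0$ cancel, and $\E[g_e\,\pi(z_e)]\le8\sigma^2\delta/\eps^2$. Sum over $e\in B$ and subtract from \eqref{eq:opt}. The expected error is at least
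\[
\frac\sigma\eps\left(\frac{H(X)}2-8\sigma\Big(\E|X|+\frac{\delta|B|}\eps\Big)\right)\ge\frac{\sigma H(X)}{4\eps}=\frac{H(X)}{256\kappa\eps}.
\]

\emph{Nonnegative weights.} Let $\cA$ have expected error at most $\alpha$ on all nonnegative weights. For $\tau>0$, run it on the positive part of $w+\tau b$. This algorithm is $(\eps,\delta)$-DP on real weights. Its expected error on $w$ is at most $\alpha$ plus the $\ell_1$-norm of the negative part of $w+\tau b$. For our random $w$, the expectation of this norm tends to $0$ as $\tau\to\infty$, so the same lower bound holds for $\alpha$.
\end{proof}

\begin{corollary}\label{cor:vc}
If $\cF$ shatters a set of size $d$, $\eps\le1/64$ and $\delta\le\eps/2$, then every $(\eps,\delta)$-DP algorithm has error $\Omega(d/\eps)$. This holds for real weights, and also for nonnegative weights under the condition of Lemma~\ref{lem:indep}.
\end{corollary}

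\begin{proof}
Let $B$ be the shattered set, and choose $S$ so that $X$ is a uniformly random subset of $B$. Then $H(X)=d\ln2$ and $\E|X|=d/2$, so Lemma~\ref{lem:indep} applies with $\kappa=1$.
\end{proof}

Theorem~\ref{thm:general} follows from Corollary~\ref{cor:vc} and Theorem~\ref{thm:sauer}. For perfect matchings, $b$ is the all-ones vector.

\subsection{Choosing the Edges}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
The upper bounds are Lemmas~\ref{lem:em} and~\ref{lem:input}. For the lower bounds, assume $N\ge2$, put $L=\ln N$, and let $S$ be a uniformly random solution. In every use of Lemma~\ref{lem:indep} below we have $\kappa H(X)\ge1$, so its condition on $\delta$ follows from $\delta\le\eps/m$.

\emph{(a)} Let $x_e=\Pr[e\in S]$. At each vertex, mark two edges with the largest values of $x$, or all edges if there are fewer than two. Let $B$ consist of the edges that are unmarked at one or both of their ends.

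We claim that $\E|S\cap B|\le8L$. Fix a vertex $v$, and list the entries of $x_v$ as $p_1\ge p_2\ge\cdots$, padded with zeros. Let $u_j$ be the uniform distribution on the first $j$ positions. Then $x_v$ is the convex combination $\sum_jj(p_j-p_{j+1})\,u_j$. We have $\Phi(u_1)=\Phi(u_2)=0$, and
\[
\Phi(u_j)=\ln j+(j-1)\ln(1-1/j)\ge1/4\qquad\text{for }j\ge3.
\]
By concavity,
\[
\Phi(x_v)\ge\frac14\sum_{j\ge3}j(p_j-p_{j+1})\ge\frac14\sum_{j\ge3}p_j.
\]
Summing over both sides of the graph and applying Theorem~\ref{thm:bethe} proves the claim.

If $H(S\cap B)\ge L/2$, then Lemma~\ref{lem:indep} with $\kappa=16$ gives error $\Omega(L/\eps)$. Otherwise $H(S\mid S\cap B)>L/2$, so more than $e^{L/2}$ perfect matchings have the same intersection with $B$. The graph $(V,E\setminus B)$ has maximum degree at most $2$, so these matchings differ only by switching along components that are cycles. Let $d$ be the number of cycles on which they do not all agree. Then $2^d>e^{L/2}$. Each of these cycles is alternating in all of the matchings, and the cycles can be switched independently. One edge from each cycle therefore gives a shattered set of size $d$, and Corollary~\ref{cor:vc} applies.

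\emph{(b)} Take $B=E$. The family is down-closed, so $|X|\le\log_2N\le2L=2H(X)$. Apply Lemma~\ref{lem:indep} with $\kappa=2$.

\emph{(c)} Let $N(v)$ be the number of $v$--$t$ paths. At each vertex with outgoing edges, mark one whose head maximizes $N(\cdot)$, and let $B$ be the set of unmarked edges. Along an $s$--$t$ path, $N(\cdot)$ never increases, and it drops by a factor of at least $2$ on each edge of $B$. Hence $|X|\le\log_2N$. The path $S$ is determined by $X$, since it follows the marked edge wherever it does not use $B$. So $H(X)=L$. Apply Lemma~\ref{lem:indep} with $\kappa=2$, taking $b_{uv}$ to be the difference between the positions of $v$ and $u$ in a topological order.
\end{proof}

\section{Discussion and Open Questions}

We have determined the optimal error of private MWPM on every graph, up to an absolute constant. The constant in our lower bound is very small, since it is a power of the one in Theorem~\ref{thm:lp}. It would be interesting to find its true value, or a proof that avoids that theorem.

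One range of parameters is not fully resolved. For non-bipartite graphs and $\eps/\sqrt{\npm(G)}<\delta\le\eps/m$, our bounds differ by a factor $O(\log n)$. For small $\eps$, the proof of Theorem~\ref{thm:apx}(a) would close this gap if the bound $\E|S\cap B|=O(\log\npm(G))$ held in all graphs. We do not know whether it does.

Theorem~\ref{thm:main} concerns error and not running time. Running the exponential mechanism amounts to sampling weighted perfect matchings. The approximate counting algorithms of~\cite{JSV04} for bipartite graphs and of~\cite{OAI26} for general graphs are the natural starting point for an efficient version.

Finally, our results do not cover shortest-path trees or the $\ell_\infty$ neighbor relation. We also do not know whether, under pure DP, the logarithmic loss in Theorem~\ref{thm:general} can be removed for every family $\cF$.

\begin{thebibliography}{DKMMN06}

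\bibitem[DKMMN06]{DKMMN06} C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor. Our data, ourselves: Privacy via distributed noise generation. In \emph{EUROCRYPT}, 2006.

\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[DSSUV15]{DSSUV15} C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan. Robust traceability from trace amounts. In \emph{FOCS}, 2015.

\bibitem[EKKKN11]{EKKKN11} L.~Esperet, F.~Kardo\v{s}, A.~D. King, D.~Kr\'al', and S.~Norine. Exponentially many perfect matchings in cubic graphs. \emph{Advances in Mathematics}, 227, 2011. arXiv:1012.2878.

\bibitem[Gur11]{Gur11} L.~Gurvits. Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation. arXiv:1106.2844, 2011.

\bibitem[HKZ91]{HKZ91} F.~Harary, D.~J. Klein, and T.~P. \v{Z}ivkovi\'c. Graphical properties of polyhexes: Perfect matching vector and forcing. \emph{Journal of Mathematical Chemistry}, 6, 1991.

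\bibitem[HT10]{HT10} M.~Hardt and K.~Talwar. On the geometry of differential privacy. In \emph{STOC}, 2010.

\bibitem[HT25]{HT25} R.~Hlad\'ik and J.~T\v{e}tek. Near-universally-optimal differentially private minimum spanning trees. In \emph{FORC}, 2025. arXiv:2404.15035.

\bibitem[IPR26]{IPR26} J.~Imola, R.~Pagh, and L.~Retschmeier. Lower bounds for private graph optimization problems using reconstruction attacks. arXiv:2609.10877, 2026.

\bibitem[JSV04]{JSV04} M.~Jerrum, A.~Sinclair, and E.~Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{Journal of the ACM}, 51, 2004.

\bibitem[Kot59]{Kot59} A.~Kotzig. On the theory of finite graphs with a linear factor II. \emph{Matematicko-Fyzik\'alny \v{C}asopis}, 9, 1959.

\bibitem[MT07]{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem[OAI26]{OAI26} OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, 2026.

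\bibitem[Sau72]{Sau72} N.~Sauer. On the density of families of sets. \emph{Journal of Combinatorial Theory, Series A}, 13, 1972.

\bibitem[Sch98]{Sch98} A.~Schrijver. Counting 1-factors in regular bipartite graphs. \emph{Journal of Combinatorial Theory, Series B}, 72, 1998.

\bibitem[Sea16]{Sea16} A.~Sealfon. Shortest paths and distances with differential privacy. In \emph{PODS}, 2016.

\bibitem[She72]{She72} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific Journal of Mathematics}, 41, 1972.

\bibitem[Von13]{Von13} P.~O. Vontobel. The Bethe permanent of a non-negative matrix. \emph{IEEE Transactions on Information Theory}, 59, 2013. arXiv:1107.4196.

\end{thebibliography}

\end{document}
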